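# A sharp bound for minimal surface entropy in terms of volume entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calegari, Marques and Neves in dimension three, and Jiang in odd dimensions, proved that $E(h)\le 2E_{\rm vol}(h)^2$ for every metric $h$ on a closed hyperbolic $n$-manifold. At the hyperbolic metric this loses a factor $(n-1)^2$. We prove the sharp form of the inequality for all $n\ge3$ and show that equality forces constant curvature. No curvature assumption is made on $h$.

## 1. Introduction

Let $(M,h_0)=\Gamma\backslash\mathbb H^n$ be a closed orientable hyperbolic manifold, $n\ge 3$. Let $h$ be any smooth Riemannian metric on $M$, with volume entropy $E_{\rm vol}(h)$.

Let $S_\varepsilon(M)$ be the set of conjugacy classes of closed orientable surface subgroups $\Pi<\Gamma$ whose limit set is a $(1+\varepsilon)$-quasicircle. Let $\operatorname{area}_h(\Pi)$ be the infimum of the areas of immersions representing $\Pi$. The *minimal surface entropy* is
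$$E(h)=\lim_{\varepsilon\to0}\liminf_{L\to\infty}\frac{\ln\#\{\Pi\in S_\varepsilon(M):\operatorname{area}_h(\Pi)\le4\pi(L-1)\}}{L\ln L},$$
with the convention $\ln0=0$.

For small $\varepsilon$, the $h_0$-minimal surface representing $\Pi$ defines a probability measure $\mu_\Pi$ on the bundle $V$ of orthonormal 2-frames of $(M,h_0)$. Let $\mu_M$ be the Liouville probability measure on $V$. Following Marques and Neves [MN], define $E_{\rm Liou}(h)\le E(h)$ by counting only those $\Pi$ with $\operatorname{dist}(\mu_\Pi,\mu_M)<\varepsilon$, for a fixed metric inducing the weak-* topology.

A sequence $\Pi_i\in S_{\varepsilon_i}(M)$ with $\varepsilon_i\to0$ is *asymptotically Fuchsian*. It is *equidistributed* if also $\mu_{\Pi_i}\to\mu_M$. Equidistributed sequences exist when $n$ is odd ([La], [LN] for $n=3$; [J2, §4] in general).

### Previous results

Calegari–Marques–Neves [CMN] for $n=3$, and Jiang [J1] for odd $n$, proved:

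**(a)** $E(h)\le2E_{\rm vol}(h)^2$ for every $h$.

**(b)** If $\sec_h\le-1$, then $E(h)\ge E(h_0)=2$, with equality only if $h$ is hyperbolic.

To my knowledge, (a) is the best known bound in terms of volume entropy, even for $E_{\rm Liou}$. Two other sharp upper bounds are known for $n=3$, under curvature assumptions:

- Lowe and Neves [LN] proved $E_{\rm Liou}(h)\le2$ when the scalar curvature is at least $-6$.
- Marques and Neves [MN] proved $E_{\rm Liou}(h)\,h_L(h)\operatorname{vol}(h)\le4\operatorname{vol}(h_0)$ for negatively curved $h$. Here $h_L$ is the Liouville entropy of the geodesic flow.

### New results

**Theorem A.** *For every $n\ge3$ and every Riemannian metric $h$ on $M$,*
$$E_{\rm Liou}(h)\le\frac{2}{(n-1)^2}\,E_{\rm vol}(h)^2 .$$
*If equality holds, then $h$ has constant curvature. Conversely, constant curvature gives equality whenever $M$ has an equidistributed sequence, in particular for all odd $n$.*

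Let $\mathcal N$ be the countable set of closed immersed totally geodesic submanifolds of $(M,h_0)$ of dimension at least $2$, including $M$. We write $N=\Gamma_N\backslash\tilde N$, where $\Gamma_N$ is the full stabilizer in $\Gamma$ of a lift $\tilde N$. Let $k=\min_{N\in\mathcal N}\dim N$. This number does not change under finite covers.

**Theorem B.** *For every $n\geq 3$ and every Riemannian metric $h$ on $M$,*
$$E(h)\le\frac{2}{(k-1)^2}\,E_{\rm vol}(h)^2 .$$
*If equality holds, then $k=n$ and $h$ has constant curvature. For odd $n$ the converse holds. If $k=2$ or $k$ is odd, then on some finite cover of $M$ the supremum of $E(h)/E_{\rm vol}(h)^2$ is exactly $2/(k-1)^2$.*

For example, on a hyperbolic 3-manifold with no closed totally geodesic surface, $E(h)\le\frac12E_{\rm vol}(h)^2$, with equality exactly in constant curvature. If such a surface exists, then (a) is strict, but its constant cannot be lowered on the commensurability class. So Theorem A would be false with $E$ in place of $E_{\rm Liou}$.

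Theorem A and Bishop's volume comparison give the following. For $n=3$ it is contained in [LN].

**Corollary C.** *If $\operatorname{Ric}_h\ge-(n-1)h$, then $E_{\rm Liou}(h)\le2$, with equality only if $h$ is hyperbolic.*

These results rest on an area inequality. Let $d_0$ and $d_h$ be the lifted distances on $\mathbb H^n$. Fix a point $x_0$ and put $|\gamma|_0=d_0(x_0,\gamma x_0)$ and $|\gamma|_h=d_h(x_0,\gamma x_0)$. For $N\in\mathcal N$ define
$$\delta_N=\inf\Big\{s:\sum_{\gamma\in\Gamma_N}e^{-s|\gamma|_h}<\infty\Big\},\qquad
\theta_N=\inf\Big\{s:\sum_{\gamma\in\Gamma_N}e^{-s|\gamma|_h-(\dim N-2)|\gamma|_0}<\infty\Big\}.$$
Then $\delta_N\le\delta_M=E_{\rm vol}(h)$. The distances $d_0,d_h$ are bi-Lipschitz, and $\Gamma_N$ has $d_0$-growth rate $\dim N-1$. Hence Hölder's inequality gives
$$0<\theta_N\le\frac{\delta_N}{\dim N-1}.\tag{1}$$

Let $\mu_N$ be the Liouville probability measure on the 2-frames tangent to $N$. By Ratner's theorem, every limit of $\mu_{\Pi_i}$ along an asymptotically Fuchsian sequence has the form $\sum_Na_N\mu_N$ (see §2). Write $\|\Pi\|=4\pi(\operatorname{genus}\Pi-1)$.

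**Theorem D.** *If $\Pi_i$ is asymptotically Fuchsian and $\mu_{\Pi_i}\to\sum_Na_N\mu_N$, then*
$$\liminf_{i\to\infty}\frac{\operatorname{area}_h(\Pi_i)}{\|\Pi_i\|}\ge\sum_{N}\frac{a_N}{\theta_N^{2}} .$$

The method also gives a proof of (b) that does not use ergodicity of the frame flow of $h$.

**Theorem E.** *Let $n\ge3$ be arbitrary. If some asymptotically Fuchsian sequence has a limit with $a_M>0$, then* (b) *holds on $M$.*

This covers all arithmetic $M$ of even dimension. Such an $M$ comes from a quadratic form, so its closed totally geodesic surfaces have dense union. A sequence of them that eventually leaves each proper $N$ is equidistributed by [MS]. Kahn and Rao [KR] have constructed surface subgroups in all even dimensions. I do not verify the hypothesis of Theorem E for their surfaces, and I do not claim (b) for every even-dimensional $M$.

## 2. Preliminaries

Write $X=(\mathbb H^n,h)$ and $G=\operatorname{Isom}^+(\mathbb H^2)$. Let $d$ and $dA$ denote distance and area on $\mathbb H^2$. Fix $o\in\mathbb H^2$, and let $a_t\in G$ be translation by $t$ along a fixed geodesic through $o$. An *isometric embedding* always means a distance-preserving map. We identify $V$ with $\Gamma\backslash\tilde V$, where $\tilde V$ is the space of isometric embeddings $\mathbb H^2\to\mathbb H^n$. The group $\operatorname{Isom}(\mathbb H^2)$ acts by precomposition.

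**Nearly geodesic discs.** For small $\varepsilon$, each $\Pi\in S_\varepsilon(M)$ preserves a unique minimal disc $D\subset\mathbb H^n$ spanning its limit set. The second fundamental form of $D$ tends to zero uniformly as $\varepsilon\to0$ ([Se] for $n=3$; [J1, §2] for $n\geq4$).

Identify $D$ with $\mathbb H^2$ by a conformal parametrization $j$. Then $S=\Pi\backslash\mathbb H^2$ has area $\|\Pi\|$. We use the following standard consequences of the curvature bound.

- On $D$ we have $(1-o_\varepsilon(1))\,d\le d_0\le d$. In particular, $D$ is uniformly quasiconvex.
- The $h_0$-nearest-point projection $\operatorname{pr}:\mathbb H^n\to D$ is smooth, and $|d\operatorname{pr}_x|\le Ce^{-d_0(x,D)}$.
- For $g\in\operatorname{Isom}(\mathbb H^2)$, let $\iota_g\in\tilde V$ have the same normalized frame at $o$ as $j\circ g$. As $\varepsilon\to0$, the maps $j\circ g$ and $\iota_g$ become $C^1$-close on compact sets, uniformly in $g$ and $\Pi$.

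We take $\mu_\Pi$ to be the law of $\iota_g$ for Haar-random $g\in\Pi\backslash\operatorname{Isom}(\mathbb H^2)$. Using the induced area instead changes the density by a factor $1+o_\varepsilon(1)$ and gives the same limits.

By the third property, any limit of $\mu_{\Pi_i}$ along an asymptotically Fuchsian sequence is $\operatorname{Isom}(\mathbb H^2)$-invariant. By Ratner's measure classification [Ra] (see also [Sh]), every such invariant probability measure on $V$ is a convex combination $\sum a_N\mu_N$. Here one uses that a closed connected subgroup between $SO_0(2,1)$ and $SO_0(n,1)$ is the product of some $SO_0(m,1)$ and a compact group centralizing it.

For $x\in\mathbb H^n$ and $y\in D$, the hyperbolic segment $[x,y]$ passes within bounded distance of $\operatorname{pr}x$. By the Morse lemma, so does an $h$-minimizing segment. Thus, with $C=C(h)$,
$$d_h(x,y)\ge d_h(x,\operatorname{pr}x)+d_h(\operatorname{pr}x,y)-C.\tag{2}$$

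**Counting.** Put
$$A(h)=\lim_{\varepsilon\to0}\ \inf_{\Pi\in S_\varepsilon(M)}\frac{\operatorname{area}_h(\Pi)}{\|\Pi\|},$$
with $\inf\emptyset=\infty$. Define $A_{\rm Liou}(h)$ in the same way, adding the condition $\operatorname{dist}(\mu_\Pi,\mu_M)<\varepsilon$. Then
$$E(h)=2/A(h),\qquad E_{\rm Liou}(h)=2/A_{\rm Liou}(h).\tag{3}$$
This is [MN, Proposition 2.1] and the remark after it. Its proof uses two facts, both valid in every dimension ([KM]; [J1, §3]):

- There are at most $(cg)^{2g}$ classes of genus at most $g$.
- The finite covers of one $\Pi$ give at least $(c_\Pi g)^{2g}$ such classes for large $g$. They have the same limit set and measure as $\Pi$, and no larger area ratio.

## 3. Proof of Theorem D

We construct an approximate calibration. The form in the next lemma is a version of the two-dimensional calibration of Besson, Courtois and Gallot [BCG]. The bounded primitive $\alpha$ will allow us to localize it.

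**Lemma 1.** *Let $p(x,\cdot)$, $x\in X$, be a $\Pi$-equivariant family of probability densities on $D$, smooth in $x$, with locally uniformly compact supports. Put*
$$I(x)=\int_D|d_xp(x,y)|_h\,dA(y).$$
*There is a smooth $\Pi$-invariant 1-form $\alpha$ on $X$ such that $|\alpha|_h\le2\pi(I+C)$, with $C=C(h)$, and such that $\omega=\operatorname{pr}^*dA+d\alpha$ has $h$-comass at most $I(x)^2$ at each $x$.*

*Proof.* The group $\Pi$ acts on $\partial\mathbb H^2=\mathbb R/2\pi\mathbb Z$ by orientation-preserving Möbius maps. For a smooth equivariant family $\rho(x,\zeta)\,d\zeta$ of probability measures on this circle, set
$$F(x,\zeta)=\int_0^\zeta\rho(x,t)\,dt,\qquad\omega_\rho=2\pi\int_0^{2\pi}d_xF\wedge d_x\rho\;d\zeta .$$
Since $\int d_x\rho\,d\zeta=0$, this form does not depend on the base point or the oriented parametrization of the circle. Hence it is $\Pi$-invariant.

For $h$-orthonormal $e_1,e_2$, the plane curve $\zeta\mapsto(d_xF(e_1),d_xF(e_2))$ is closed. Its length is at most $\int|d_x\rho|_h\,d\zeta$, and its signed area is $\omega_\rho(e_1,e_2)/4\pi$. The isoperimetric inequality gives
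$$|\omega_\rho(e_1,e_2)|\le\Big(\int|d_x\rho|_h\,d\zeta\Big)^2 .$$

Let $K(y,\zeta)$ be the Poisson kernel, normalized to have integral one. Define
$$\rho_0(x,\zeta)=K(\operatorname{pr}x,\zeta),\qquad\rho_1(x,\zeta)=\int_Dp(x,y)K(y,\zeta)\,dA(y).$$
Then $\int|d_x\rho_0|_h\,d\zeta\le C$ and $\int|d_x\rho_1|_h\,d\zeta\le I(x)$.

At the center of the Poincaré disc, $d_yK=(\cos\zeta,\sin\zeta)/2\pi$ in an orthonormal frame. So $\omega_K=dA$ there, and hence everywhere by $G$-invariance. Thus $\omega_{\rho_0}=\operatorname{pr}^*dA$.

Finally, put
$$\alpha=2\pi\int_0^{2\pi}(F_1-F_0)(d_x\rho_1+d_x\rho_0)\,d\zeta .$$
This form is invariant for the same reason as $\omega_\rho$. It satisfies the stated bound because $|F_1-F_0|\le1$. Integration by parts in $\zeta$ cancels the cross terms in $d\alpha$, so $d\alpha=\omega_{\rho_1}-\omega_{\rho_0}$. ∎

For $s>0$, $R\ge1$ and $y\in D$, define the $\Pi$-invariant function
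$$T_{s,R}(y)=\int_{R\le d(y,y')\le R+1}e^{-s\,d_h(y,y')}\,dA(y').$$

**Lemma 2.** *For each $\eta\in(0,1)$ there is a family $p$ as in Lemma 1 with*
$$I(x)\le s(1+\eta)+C\,T_{s,R}(\operatorname{pr}x),\qquad C=C(h,s).$$

*Proof.* Smooth $d_h(x,y)$ in $x$ by Riemannian convolution at a small scale. This gives a $\Gamma$-invariant function $\tilde d$ with $|\tilde d-d_h|\le1$ and $|d_x\tilde d|_h\le1+\eta$.

Let $\beta$ be a smooth cutoff with values in $[0,1]$, equal to $1$ on $[0,R]$ and to $0$ on $[R+1,\infty)$, with $|\beta'|\le2$. Set
$$w(x,y)=e^{-s\tilde d(x,y)}\beta\big(d(\operatorname{pr}x,y)\big),\qquad W(x)=\int_Dw(x,y)\,dA(y),\qquad p=w/W.$$
Write $d_xw=w\,\xi+e$, where $\xi=-s\,d_x\tilde d$ and $e$ is the term containing $\beta'$. With $\bar\xi=\int p\,\xi\,dA$ we have
$$d_xp=p\,(\xi-\bar\xi)+W^{-1}\Big(e-p\int e\,dA\Big).$$
The first term satisfies
$$\int p|\xi-\bar\xi|\le\Big(\int p|\xi-\bar\xi|^2\Big)^{1/2}\le\Big(\int p|\xi|^2\Big)^{1/2}\le s(1+\eta).$$
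For the second term, (2) gives $\int|e|\le Ce^{-s\,d_h(x,\operatorname{pr}x)}\,T_{s,R}(\operatorname{pr}x)$. Integrating $w$ over the unit ball about $\operatorname{pr}x$ gives $W(x)\ge C^{-1}e^{-s\,d_h(x,\operatorname{pr}x)}$. The bound follows. ∎

The gain over (a) comes from the next observation: a random plane sees only a small part of the growth of $\Gamma_N$. For $b>0$ and $\iota\in V$, put
$$T^b_{s,R}(\iota)=\int_{|d(o,z)-R|\le b}e^{-s\,d_h(\iota o,\iota z)}\,dA(z).$$

**Lemma 3.** *If $s>\theta_N$, then $\int T^b_{s,R}\,d\mu_N\to0$ as $R\to\infty$.*

*Proof.* Let $m=\dim N$, and let $\Delta\subset\tilde N$ be a compact fundamental domain. In polar coordinates, the volume elements of $\mathbb H^2$ and $\tilde N$ have densities $\sinh r$ and $\sinh^{m-1}r$. So for $R\ge b+1$,
$$\int T^b_{s,R}\,d\mu_N\le C\int_\Delta\int_{\{y\in\tilde N:\ d_0(x,y)\ge R-b\}}e^{-s\,d_h(x,y)-(m-2)d_0(x,y)}\,dy\,dx .$$
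This is the tail of an integral comparable to the convergent series defining $\theta_N$. ∎

*Proof of Theorem D.* Choose distinct $N_1,\dots,N_m\in\mathcal N$ and numbers $s_l>\theta_{N_l}$, ordered so that $s_1\le\dots\le s_m$. Fix $\eta\in(0,1)$. Below, $C$ depends only on $h$, $m$ and the $s_l$.

On the surface $S_i$ associated with $\Pi_i$, set
$$Y_l=\{T_{s_l,R}\ge\eta\},\qquad\chi_l=\min\{1,\ \eta\,d(\cdot,Y_l)\},\qquad\chi_0=0,\qquad\psi_l=\chi_l-\chi_{l-1}.$$
Here $\chi_l=1$ if $Y_l$ is empty. The sets $Y_l$ decrease with $l$. Thus $\psi_l\ge0$ and $\sum\psi_l\le1$. Each $\psi_l$ is $2\eta$-Lipschitz and vanishes on $Y_l$.

Let $\omega_l,\alpha_l$ be given by Lemmas 1 and 2 with $s=s_l$. An immersion representing $\Pi_i$ lifts to a homotopy equivalence $f:\Sigma\to\Pi_i\backslash X$. Orient $\Sigma$ so that $\operatorname{pr}\circ f$ has degree one. By Stokes' theorem,
$$\int_{S_i}\psi_l\,dA=\int_\Sigma(\psi_l\circ\operatorname{pr}\circ f)\,f^*\omega_l+d(\psi_l\circ\operatorname{pr}\circ f)\wedge f^*\alpha_l .$$
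The integrand vanishes almost everywhere on the set where $\psi_l\circ\operatorname{pr}\circ f=0$. Elsewhere, $\omega_l$ has comass at most $s_l^2+C\eta$, and $|\alpha_l|_h\le C$. Divide by $s_l^2$, sum over $l$, and take the infimum over $f$:
$$\sum_ls_l^{-2}\int_{S_i}\psi_l\,dA\le(1+C\eta)\operatorname{area}_h(\Pi_i).\tag{4}$$

Put $b=1+1/\eta$. If $\chi_l(y)<1$, then $y$ lies within $1/\eta$ of $Y_l$. By the triangle inequality,
$$\int_{|d(y,y')-R|\le b}e^{-s_ld_h(y,y')}\,dA(y')\ge\eta\,e^{-C/\eta}.$$
The right side does not depend on $R$ or $i$. For fixed $R$, as $i\to\infty$, the left side becomes uniformly close to the continuous function $T^b_{s_l,R}$ evaluated at a tangent frame at $y$.

Lemma 3 applies with $s=s_l$ to each of $N_1,\dots,N_l$. So we may choose $R$ large enough that, by weak convergence,
$$\liminf_{i\to\infty}\frac1{\|\Pi_i\|}\int_{S_i}\chi_l\,dA\ge a_{N_1}+\dots+a_{N_l}-\eta\qquad(1\le l\le m).$$
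With $s_{m+1}^{-2}=0$, we have $\sum s_l^{-2}\psi_l=\sum(s_l^{-2}-s_{l+1}^{-2})\chi_l$, and these coefficients are nonnegative. Hence (4) gives
$$(1+C\eta)\liminf_{i\to\infty}\frac{\operatorname{area}_h(\Pi_i)}{\|\Pi_i\|}\ge\sum_la_{N_l}s_l^{-2}-\eta s_1^{-2}.$$
Let $\eta\to0$, then let $s_l\downarrow\theta_{N_l}$, and finally exhaust $\mathcal N$. ∎

## 4. Limits of almost isometric surfaces

Let $\mathcal I$ be the space of isometric embeddings $\phi:\mathbb H^2\to X$. Such a map preserves geodesics and angles. It is therefore smooth, totally geodesic, and determined by its frame at $o$. The quotient $\Gamma\backslash\mathcal I$ is compact. By the Morse lemma, $\phi$ has an injective continuous boundary map $\partial\phi:S^1\to S^{n-1}$, which depends continuously on $\phi$.

The next proposition is in the spirit of the limiting argument in [CMN] and the laminar measures of [La].

**Proposition 4.** *Let $\Pi_i$ be asymptotically Fuchsian, with limit measure $\mu$ satisfying $a_M>0$. Let $f_i:\Sigma_i\to\Pi_i\backslash X$ be smooth homotopy equivalences from closed hyperbolic surfaces, with $f_i^*h$ equal to $\lambda_i^2$ times the hyperbolic metric. Denote the lifts $\mathbb H^2\to X$ also by $f_i$, and let $g$ be Haar-random in $\pi_1(\Sigma_i)\backslash G$. Assume that*

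1. *the mean of $|\lambda_i^2-1|$ tends to $0$;*
2. *$d_h(f_igz,f_igz')\to d(z,z')$ in probability, for all $z,z'\in\mathbb H^2$.*

*Then there is an ergodic $G$-invariant probability measure $\mathfrak m$ on $\Gamma\backslash\mathcal I$ with the following property. If $\mathcal S\subset\mathcal I$ is the lift of its support, then every round circle equals $\partial\phi(S^1)$ for some $\phi\in\mathcal S$.*

*Proof.* Let $G'\subset G$ be a countable dense subgroup and put $Z=G'o$. Let $\mathcal D$ consist of all $\Gamma$-translates of the discs $D_i$, all geodesic planes in $\mathbb H^n$, and the empty set. By §2, $\mathcal D$ is compact in the Chabauty topology on closed sets.

Consider the law of $(f_ig|_Z,D_i)$ in $\Gamma\backslash(X^Z\times\mathcal D)$. These laws are $G'$-invariant, and they are tight by hypothesis 2. Take a subsequential limit $\hat{\mathfrak m}$. By hypothesis 2, it is carried by pairs $(\phi,P)$ in which $\phi$ extends to an element of $\mathcal I$. By §2, $P$ is a plane or is empty. We regard $\hat{\mathfrak m}$ as a measure on $\Gamma\backslash(\mathcal I\times\mathcal D)$. It is $G$-invariant by continuity.

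For nonempty $P\in\mathcal D$, let $\tau(x,P)\in Gr_2(M)$ be the tangent plane of $P$ at its point nearest to $x$. For a continuous function $\Phi\ge0$ on $Gr_2(M)$, the function
$$(x,P)\mapsto\Phi(\tau(x,P))\,e^{-2d_0(x,P)},$$
extended by zero at $P=\emptyset$, is bounded and continuous.

The map $\operatorname{pr}\circ f_i:\Sigma_i\to S_i$ is onto, and its Jacobian is at most $C\lambda_i^2e^{-2d_0(f_i,D_i)}$. Both surfaces have area $\|\Pi_i\|$. The area formula and hypothesis 1 give, in the limit,
$$\int\Phi\,d\bar\mu\le C\int_{\{P\ne\emptyset\}}\Phi(\tau(\phi o,P))\,d\hat{\mathfrak m},\tag{5}$$
where $\bar\mu$ is the image of $\mu$ in $Gr_2(M)$. This is an inequality between measures, so it also holds for Borel $\Phi\geq 0$.

Call a plane *generic* if its frames have dense $G$-orbits in $V$. By Moore's ergodicity theorem, $\mu_M$-almost every frame spans a generic plane. Since $a_M>0$, (5) shows that the invariant set $\{P\text{ is generic}\}$ has positive $\hat{\mathfrak m}$-measure. Choose an ergodic component carried by this set, and let $\mathfrak m$ be its projection to $\Gamma\backslash\mathcal I$.

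By Poincaré recurrence, almost every $(\phi,P)$ in this component satisfies
$$\liminf_{t\to\infty}d_0(\phi ga_to,P)<\infty\qquad\text{for all }g\in G'.$$
Hence $\partial\phi(S^1)\subset\partial P$, and injectivity of $\partial\phi$ gives equality. So some $\phi\in\mathcal S$ spans the boundary of a generic plane.

The set of round circles spanned by elements of $\mathcal S$ is $\Gamma$-invariant. It is closed, by the Morse lemma and Arzelà–Ascoli. It therefore contains every round circle. ∎

## 5. A rigidity statement

**Proposition 5.** *Suppose that $|d_h-d_0|\le C_0$ on $\mathbb H^n\times\mathbb H^n$, and that $\mathfrak m$ and $\mathcal S$ are as in the conclusion of Proposition 4. Then $h$ has constant curvature $-1$.*

Since $h$ is arbitrary, geodesics with given endpoints need not be unique, and the planes in $\mathcal S$ could a priori form a thin set. We will show that they occupy a set of positive volume in the frame bundle. Steps 1–3 adapt two ideas from Aubry–Mather theory: subsolutions, and the crossing argument behind Mather's graph theorem [Ma].

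We use the hyperboloid models, with the Lorentz form $[x,y]=x_0y_0-\sum_{l\ge1}x_ly_l$. A *null vector* is always nonzero and future-pointing. For a null vector $v$, the function $b_v(x)=\log[x,v]$ is a Busemann function. Choose null vectors $u_\pm\in\mathbb R^{2,1}$ with
$$a_tu_\pm=e^{\pm t}u_\pm,\qquad[o,u_\pm]=1,\qquad[u_+,u_-]=2.$$
By the Howe–Moore theorem, $a_t$ is mixing for $\mathfrak m$.

### Step 1. An equivariant map from $\mathcal S$ onto $\tilde V$

For null $v\in\mathbb R^{n,1}$, define
$$L_v(x)=\sup_y\big(b_v(y)-d_h(x,y)\big).$$
This function is 1-Lipschitz for $d_h$, and
$$|L_v-b_v|\le C_0,\qquad L_{tv}=L_v+\log t,\qquad L_{\gamma v}(\gamma x)=L_v(x)\quad(\gamma\in\Gamma).$$
It is continuous in $v$, because $e^{L_v(x)}=\sup_y[e^{-d_h(x,y)}y,v]$ is the supremum of a bounded family of linear functions of $v$.

For $\phi\in\mathcal S$, let $v$ represent the point $\partial\phi(u_+)$, and put
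$$e(\phi)=1+L_v(\phi a_1o)-L_v(\phi o)\ge0 .$$
This is a continuous function on $\Gamma\backslash\mathcal S$. Its Birkhoff sums under $a_1$ are $T+L_v(\phi a_To)-L_v(\phi o)$. They are uniformly bounded, by the Morse lemma and the bounds on $|d_h-d_0|$ and $|L_v-b_v|$. Thus $\int e\,d\mathfrak m=0$, and $e=0$ on $\mathcal S$.

Now let $u\in\mathbb R^{2,1}$ be null, and let $v$ represent $\partial\phi(u)$. Since $\mathcal S$ is $G$-invariant, $L_v\circ\phi$ decreases at unit speed along every geodesic directed towards $u$. So the Lipschitz function $L_v\circ\phi-b_u$ is constant on each of these geodesics. They are mutually asymptotic, so it is constant on $\mathbb H^2$.

There is therefore a unique null vector $\iota_\phi u$ representing $\partial\phi(u)$ such that
$$L_{\iota_\phi u}\circ\phi=b_u .\tag{6}$$
It is continuous in $(\phi,u)$ and homogeneous of degree one in $u$. Also $\iota_{\gamma\phi g}=\gamma\,\iota_\phi\,g$ for $\gamma\in\Gamma$ and $g\in G$.

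The positive continuous function $\frac12[\iota_\phi u_+,\iota_\phi u_-]$ on $\Gamma\backslash\mathcal S$ is $a_t$-invariant, so it equals a constant $q$. After adding $\frac12\log q$ to $L$, we may assume $q=1$. The group $G$ is transitive on pairs of distinct boundary points. Hence
$$[\iota_\phi u,\iota_\phi u']=[u,u']\qquad\text{for all null }u,u'.$$

It follows that $\iota_\phi$ is the restriction of a linear isometric embedding $\mathbb R^{2,1}\to\mathbb R^{n,1}$. Indeed, let $\ell$ be the linear isometric embedding that agrees with $\iota_\phi$ on a null basis. The vector $\iota_\phi u-\ell u$ lies in the definite subspace orthogonal to the image of $\ell$. Its norm is zero, because $\iota_\phi u$ and $\ell u$ both have norm zero. So it vanishes.

We obtain a continuous equivariant map $\iota:\mathcal S\to\tilde V$. Its image is closed, since $\Gamma\backslash\mathcal S$ is compact. The image is $\Gamma\times G$-invariant and contains a frame of a generic plane. Hence $\iota$ is onto.

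### Step 2. A distance inequality

We claim that for all $\phi,\psi\in\mathcal S$, all $z,z'\in\mathbb H^2$ and all null $u,u'$,
$$[\iota_\phi u,\iota_\psi u']\le2\,[z,u]\,[z',u']\,e^{d_h(\phi z,\psi z')}.\tag{7}$$
By equivariance and homogeneity, it suffices to show that
$$Q(\phi,\psi):=\tfrac12[\iota_\phi u_-,\iota_\psi u_+]\,e^{-d_h(\phi o,\psi o)}\le1 .$$

First, $Q$ is bounded. For null $v,w$ and $x\in\mathbb H^n$ we have
$$[v,w]\le2[x,v][x,w]\le Ce^{L_v(x)+L_w(x)}.$$
Take $x=\phi o$, $v=\iota_\phi u_-$ and $w=\iota_\psi u_+$. By (6), $L_v(x)=0$ and $L_w(x)\le d_h(\phi o,\psi o)$, so $Q\le C$.

Now suppose $Q(\phi_1,\phi_2)=r>0$. By mixing, there are $\psi_j\to\phi_2$ in $\mathcal S$, times $t_j\to\infty$ and elements $\gamma_j\in\Gamma$ such that $\gamma_j^{-1}\psi_ja_{t_j}\to\phi_1$. Put
$$v=\iota_{\phi_1}u_-,\qquad w_j=\gamma_j\iota_{\phi_2}u_+,\qquad v_j^\pm=\iota_{\psi_j}u_\pm .$$
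The numbers $[v,v_j^\pm]$ and $e^{\pm t_j}[v_j^\pm,w_j]$ are bounded. For a null vector $w$, the component orthogonal to $v_j^+$ and $v_j^-$ has squared length $[w,v_j^+][w,v_j^-]$. So these components of $v$ and $w_j$ have bounded length. Decomposing both vectors gives
$$[v,w_j]=\tfrac12[v,v_j^+]\,[v_j^-,w_j]+O(1).$$
The triangle inequality gives
$$d_h(\phi_1o,\gamma_j\phi_2o)\le d_h(\phi_1o,\psi_jo)+t_j+d_h(\psi_ja_{t_j}o,\gamma_j\phi_2o).$$
Together these yield
$$Q(\phi_1,\gamma_j\phi_2)\ge Q(\phi_1,\psi_j)\,Q(\psi_ja_{t_j},\gamma_j\phi_2)-o(1)\longrightarrow r^2 .$$
Thus $(\sup Q)^2\le\sup Q<\infty$, which proves (7).

### Step 3. The map $\iota$ is locally Lipschitz

View $\mathcal S$ as a closed subset of the bundle $\tilde V_h$ of orthonormal 2-frames of $X$. Let $\phi,\psi\in\mathcal S$ lie in a fixed compact set, at small distance $\sigma$. Then $d_h(\phi z,\psi z)\le C\sigma$ for $z$ in a fixed compact set. Write
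$$\iota_\psi=\iota_\phi(\mathrm{Id}+B)+J .$$
Here $B$ is an endomorphism of $\mathbb R^{2,1}$, and $J$ takes values in the orthogonal complement of the image of $\iota_\phi$. We write $\cdot$ for the Euclidean product $-[\,,]$ on that complement. By continuity, $\tau:=|B|+|J|$ tends to zero uniformly as $\sigma\to0$.

Fix nonparallel null vectors $u,u'$. Constants below may depend on them. Since $\iota_\psi$ is isometric,
$$[u,Bu']+[Bu,u']=Ju\cdot Ju'-[Bu,Bu'].\tag{8}$$
If $z,z'$ lie in this order on the geodesic from $u$ to $u'$, at distance $r\ge0$, then $2[z,u][z',u']=e^{-r}[u,u']$.

First take $r=0$ in (7). This gives $[u,Bu']\le C\sigma$, and likewise $[Bu,u']\le C\sigma$. By (8), $|[u,Bu']|\le C(\sigma+\tau^2)$. Let $u$ and $u'$ range over two null bases with six distinct directions. We obtain
$$|B|\le C(\sigma+\tau^2).\tag{9}$$

Next fix $r>0$ smaller than the injectivity radius of $X$. Then $d_h$ is smooth near $(\phi z,\phi z')$, so its mixed second difference is $O(\sigma^2)$. Since $d_h(\phi z,\phi z')=d_h(\psi z,\psi z')=r$, this says
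$$d_h(\phi z,\psi z')+d_h(\psi z,\phi z')\le2r+C\sigma^2 .$$
Multiply (7) by the same inequality with $\phi$ and $\psi$ interchanged:
$$\big([u,u']+[u,Bu']\big)\big([u,u']+[Bu,u']\big)\le[u,u']^2e^{C\sigma^2}.$$
With (8), this gives
$$Ju\cdot Ju'\le C(\sigma^2+|B|^2).\tag{10}$$

Choose a null basis $u_1,u_2,u_3$. The quadratic form $J\mapsto\sum_l|Ju_l|^2$ is positive definite. So is $J\mapsto\sum_lJu_l\cdot Ju_l'$, if we fix null vectors $u_l'$ sufficiently close to $u_l$ and not parallel to it. Hence (10) gives $|J|\le C(\sigma+|B|)$. With (9) we get $\tau\le C(\sigma+\tau^2)$. Therefore $\tau\le C\sigma$ for small $\sigma$.

### Step 4. Constant curvature

The manifolds $\tilde V_h$ and $\tilde V$ have the same dimension, and $\iota:\mathcal S\to\tilde V$ is locally Lipschitz and onto. Hence $\mathcal S$ has positive volume in $\tilde V_h$.

Let $M_0\subset M$ be the closed set of points at which all sectional curvatures of $h$ equal $-1$. Every frame in $\mathcal S$ spans a plane of curvature $-1$. Over a point outside $M_0$, such frames form a null set, because sectional curvature is real analytic on the connected fiber. So almost every frame in $\Gamma\backslash\mathcal S$ is based in $M_0$.

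The 2-frame flow of $h$ preserves volume and acts on $\mathcal S$ by $\phi\mapsto\phi a_t$. Considering rational times, we see that almost every frame in $\Gamma\backslash\mathcal S$ has its whole geodesic in $M_0$. Thus the compact invariant set
$$\Omega=\{\text{unit vectors whose $h$-geodesic stays in }M_0\}$$
has positive Liouville volume. It is a uniformly hyperbolic set for the geodesic flow, because the normal Jacobi equation along its orbits is $Y''=Y$.

We use the following theorem of Zhang [Zh, Theorem 3.3], which builds on work of Xia. *Let $\Lambda$ be a compact invariant set of positive volume for a $C^2$ diffeomorphism of a closed manifold, with a partially hyperbolic splitting $E^s\oplus E^c\oplus E^u$. Then $\Lambda$ contains the stable manifolds through the $\alpha$-limit points of its Lebesgue density points, and the unstable manifolds through their $\omega$-limit points.*

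Apply this to the time-one map and to the support $\Lambda$ of $\operatorname{vol}|_\Omega$. Density points that are recurrent in both time directions are dense in $\Lambda$. By continuity, $\Lambda$ therefore contains the local strong stable and unstable manifolds of all its points. It is also flow-invariant. So it contains a weak stable disc through each of its points, together with the strong unstable discs through that disc. These fill a neighborhood.

Thus $\Lambda$ is open and closed, and equals the whole unit tangent bundle. Hence $M_0=M$, which proves Proposition 5. ∎

## 6. Proofs of the main theorems

### Theorem A

If there is no equidistributed sequence, then $E_{\rm Liou}(h)=0$ and the inequality is strict. Otherwise, choose an equidistributed sequence $\Pi_i$ whose area ratios tend to $A_{\rm Liou}(h)$. By (3), Theorem D and (1),
$$E_{\rm Liou}(h)\le2\theta_M^2\le\frac{2E_{\rm vol}(h)^2}{(n-1)^2}.$$
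If $h$ has constant curvature, equality follows from Mostow rigidity and scaling.

Now suppose equality holds, and rescale so that $E_{\rm vol}(h)=n-1$. Then $\theta_M=1$ and $\operatorname{area}_h(\Pi_i)/\|\Pi_i\|\to1$.

*The distances differ by a bounded amount.* Let $\beta(a)$ be the abscissa of convergence in $b$ of
$$\sum_{\gamma\in\Gamma}e^{-a|\gamma|_h-b|\gamma|_0}.$$
This convex function parametrizes Burger's Manhattan curve. Cantrell and Tanaka prove that it is $C^1$. They also prove that $-\beta'(0)$ equals the ratio $(n-1)/E_{\rm vol}(h)$ of the growth rates if and only if $|\gamma|_h-c|\gamma|_0$ is bounded for some $c>0$. See [CT, Theorems 1.1 and 1.2, and the paragraph following them].

Here $\beta(0)=n-1$ and $\beta(n-1)=0$. Also $\beta(1)\ge n-2$, since otherwise $\theta_M<1$. By convexity, $\beta$ is affine on $[0,n-1]$, so $\beta'(0)=-1$. The theorem of Cantrell and Tanaka applies, and $c=1$ because the growth rates agree. By cocompactness, $|d_h-d_0|\le C_0$.

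*The surfaces are almost isometric.* Choose immersions $f_i:\Sigma_i\to\Pi_i\backslash X$ representing $\Pi_i$, with area at most $\operatorname{area}_h(\Pi_i)+1/i$. Uniformize the induced metrics, and use the notation of Proposition 4. The mean of $\lambda_i^2$ tends to $1$. Since $|d_h-d_0|\le C_0$, §2 shows that the $d_h$-growth rate $\delta_i$ of $\Pi_i$ is at most $1+o(1)$.

We use a classical argument of Katok [Ka]. Fix $i$ and put $\ell_T(g)=d_h(f_igo,f_iga_To)$. By Kingman's theorem and ergodicity of the geodesic flow of $\Sigma_i$,
$$\ell_T(g)/T\to\ell:=\inf_{T>0}\mathbb E[\ell_T]/T\qquad\text{almost surely}.$$

Fix $\eta>0$. At some point of $\mathbb H^2$, there is a set of directions of positive measure on which $\ell_t\le(\ell+\eta)t$ for all $t\geq t_0$. For $T\le t\le T+1$, the corresponding rays sweep out area at least $ce^T$. So for large $T$, at least $c'e^T$ elements $\gamma\in\Pi_i$ satisfy $|\gamma|_h\le(\ell+\eta)T+C$. Therefore $\ell\ge1/\delta_i$.

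For every $T>0$ we thus have
$$\mathbb E[\ell_T]\ge T/\delta_i,\qquad\ell_T(g)\le\int_0^T\lambda_i(ga_to)\,dt .$$
So the mean of $\lambda_i$ is at least $1-o(1)$, and the mean of $(\lambda_i-1)^2$ tends to zero. This gives hypothesis 1 of Proposition 4.

It also shows that $\int_0^T\lambda_i(ga_to)\,dt\to T$ in $L^1$. The difference between this integral and $\ell_T$ is nonnegative, and its mean tends to zero. Hence $\ell_T\to T$ in $L^1$, which gives hypothesis 2.

By Propositions 4 and 5, $h$ has constant curvature. ∎

### Theorem B

We may assume that $S_\varepsilon(M)\ne\emptyset$ for all $\varepsilon>0$, since otherwise $E(h)=0$. Choose an asymptotically Fuchsian sequence realizing $A(h)$, and pass to a subsequence with limit $\sum a_N\mu_N$. By (3), Theorem D and (1),
$$\frac2{E(h)}\ge\sum_Na_N\frac{(\dim N-1)^2}{\delta_N^2}\ge\frac{(k-1)^2}{E_{\rm vol}(h)^2}.\tag{11}$$
If $k=n$, every asymptotically Fuchsian sequence is equidistributed. Then $E=E_{\rm Liou}$, and the remaining assertions follow from Theorem A. Assume from now on that $k<n$.

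*Strictness.* For $N\ne M$ we have $\delta_N<E_{\rm vol}(h)$, by the following standard argument. The group $\Gamma_N$ is quasiconvex, so its Poincaré series $\mathcal P(s)=\sum_{\Gamma_N}e^{-s|\gamma|_h}$ diverges at $s=\delta_N$ [Co]. It is torsion-free and has a nonempty domain of discontinuity. So ping-pong gives $\gamma_0\ne1$ such that $\Gamma_N*\langle\gamma_0\rangle$ embeds in $\Gamma$. The Poincaré series of $\Gamma$ is then at least
$$\sum_{m\ge1}\big(e^{-s|\gamma_0|_h}(\mathcal P(s)-1)\big)^m,$$
which diverges for some $s>\delta_N$.

For $N=M$ we have $\dim N>k$. So the second inequality in (11) is strict.

*Optimality.* Suppose that $k=2$ or $k$ is odd. Totally geodesic subgroups are separable [Be]. After passing to a finite cover, we may therefore assume that some $k$-dimensional $N$ is embedded. Choose $r>0$ so that distinct lifts of $N$ are more than $4r$ apart.

Let $\psi\ge0$ be a smooth function that vanishes on $N$ and equals $1$ outside its $r$-neighborhood. For $t>0$, put $h_t=(1+t\psi)^2h_0$.

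The submanifold $N$ contains an asymptotically Fuchsian sequence. This is clear for $k=2$. For odd $k$, use Hamenstädt's nearly geodesic surfaces in the orientation cover of $N$, as in [J1, §3.2]. Areas in $N$ are unchanged, so (3) gives $E(h_t)\ge2$. It remains to prove that $\limsup_{t\to\infty}E_{\rm vol}(h_t)\le k-1$.

Take $x_0\in\tilde N$, and call the closed $r$-neighborhoods of the lifts of $N$ *tubes*. Consider an $h_t$-minimizing path from $x_0$ to $\gamma x_0$. Cut it at its last point in the initial tube, then at its next entry into a tube, then at its last point in that tube, and so on.

Each arc between two tubes has $h_0$-length at least $2r$, and its $h_t$-length is $1+t$ times its $h_0$-length. Approximate each cut point by an orbit point $\gamma'x_0$, where $\gamma'\tilde N$ is the core of its tube. We obtain
$$\gamma=\nu_0\gamma_1\nu_1\cdots\gamma_m\nu_m,\qquad\nu_l\in\Gamma_N,\quad\gamma_l\in\Gamma,$$
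with
$$\sum_l|\nu_l|_0+\frac tC\sum_l(|\gamma_l|_0+1)\le|\gamma|_{h_t}+C(m+1).$$
Here $C$ does not depend on $t$. Consequently,
$$\sum_{\gamma\in\Gamma}e^{-s|\gamma|_{h_t}}\le\sum_{m\ge0}\Big(e^{Cs}\sum_{\nu\in\Gamma_N}e^{-s|\nu|_0}\Big)^{m+1}\Big(\sum_{\gamma\in\Gamma}e^{-st(|\gamma|_0+1)/C}\Big)^m .$$
For fixed $s>k-1$, the first bracket is finite, and the second tends to zero as $t\to\infty$. So $E_{\rm vol}(h_t)\le s$ for large $t$. ∎

### Theorem E

Assume $\sec_h\le-1$, and let $\Pi_i$ be the given sequence. By [SY] and [SU], $\operatorname{area}_h(\Pi_i)$ is attained by a conformal harmonic map $f_i$ from a closed hyperbolic surface. The Gauss equation and the Ahlfors–Schwarz lemma give $\lambda_i\le1$. Hence $A(h)\le1$ and $E(h)\ge2$. Also $A(h_0)=1$ by §2, so $E(h_0)=2$.

If $E(h)=2$, then the mean of $\lambda_i^2$ tends to $1$. This gives hypothesis 1 of Proposition 4. The 1-Lipschitz conformal harmonic maps $\mathbb H^2\to X$ form a $C^\infty_{\rm loc}$-compact family modulo $\Gamma$. Every limit of the laws of $f_i\circ g$ is carried by maps with $\lambda\equiv1$. By the Gauss equation, such maps are totally geodesic. Since $X$ is a Hadamard manifold, they are isometric embeddings. This gives hypothesis 2.

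So every round circle bounds a totally geodesic plane of curvature $-1$ in $X$. Let $e,e'\in T_xX$ be linearly independent. The two endpoints of the geodesic through $e$, and the forward endpoint of the geodesic through $e'$, lie on a round circle. By uniqueness of geodesics in $X$, a totally geodesic plane spanning this circle contains the first geodesic. It therefore contains $x$, and also the ray in the direction $e'$.

Thus $\sec_h(e,e')=-1$. By Mostow rigidity, $h$ is isometric to $h_0$. ∎
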